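\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title{Critical parking on a random drainage network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give each point of $\Z^d\times\Z$ a parent in the next layer, using independent steps of a finite-range random walk. The resulting forest is known as a drainage network. Put one parking space and an independent Poisson($\alpha$) number of cars at every vertex, let surplus cars drive from child to parent, and write $X$ for the number of cars which visit the origin. This is a discrete-time form of the Takayasu model with desorption, whose critical behaviour has been predicted to be of mean-field type above two dimensions. We prove that, for every $d\ge3$ and every such step distribution, $\bP(X>m)\sim Am^{-3/2}$ at the critical density $\alpha_c$. We also find the tail of $X$ in the subcritical scaling window. Finally, on the infinite version of the tree, we show that the probability that all cars park is $O(\sqrt{\alpha_c-\alpha})$ for $d\ge3$, and is of exactly this order for $d\ge11$. The proofs use neither exact solvability nor a small parameter.
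\end{abstract}

\maketitle

\section{Introduction}

Take a rooted tree with one parking space at each vertex, and place some cars on its vertices. Each car moves towards the root and stops in the first space that is still free. The set of spaces eventually filled does not depend on the order in which the cars move, and neither does the number of cars visiting any given vertex.

On a path, this is the hashing scheme of Konheim and Weiss~\cite{KW}. Lackner and Panholzer~\cite{LP} discovered that on a uniform random tree it has a phase transition. Goldschmidt and Przykucki explained the transition by solving the model on a Galton--Watson tree.

\begin{thm}[Goldschmidt and Przykucki~\cite{GP}]\label{thm:GP}
Place independent Poisson$(\alpha)$ numbers of cars on a Galton--Watson tree with Poisson$(1)$ offspring, and let $X$ count the cars visiting the root. Then $\E X=1-\sqrt{1-2\alpha}$ for $\alpha\le1/2$, and $\E X=\infty$ for $\alpha>1/2$. On the tree conditioned to be infinite, all cars park with probability $\sqrt{1-2\alpha}/(1-\alpha)$ for $\alpha\le 1/2$.
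\end{thm}

They also computed the generating function of $X$, and expanding it at $\alpha=1/2$ gives $\bP(X>m)\sim m^{-3/2}/(2\sqrt{3\pi})$. They proposed that the transition is a generic phenomenon, and for branching-process trees this has been amply confirmed. Curien and H\'enard~\cite{CH} and Contat~\cite{Contat} treated general critical offspring and arrival laws. Jones~\cite{Jones} found the tail exponent $3/2$ in a model with binary branching. Contat and Curien described the critical window on uniform trees~\cite{CC1} and proved universality of the exponents for fully parked trees~\cite{CC2}. These are all mean-field results, which rest on the independence of disjoint subtrees.

That independence is lost when the tree lives in space, because its branches compete for the same vertices. The basic example is Scheidegger's drainage network~\cite{Sch}, which is the tree that Jones set out to study and then approximated by a Galton--Watson tree. Parking on it is a parallel-update version of the \emph{Takayasu model with desorption}, in which masses diffuse and coalesce while unit masses are deposited and evaporate. Majumdar, Krishnamurthy and Barma~\cite{MKB} found that the critical mass distribution of this model decays like $m^{-5/2}$ in mean-field theory, and with a different exponent in one-dimensional simulations. Scaling arguments put the upper critical dimension at two; see Rajesh~\cite{Rajesh} and also~\cite{CRZ}. For the continuous-time model, Connaughton, Rajesh, Tribe and Zaboronski~\cite{CRTZ} proved that there is a transition and bounded its location. We know of no published proof of the value of the critical exponent in any finite dimension. (The lattice parking model of~\cite{BP}, in which cars perform independent walks, is a different process.)

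The aim of this paper is to prove the mean-field law for the critical tail, with exact asymptotics, in every dimension $d\ge3$.

\subsection{The lattice model}

Fix $d\ge3$ and a probability measure $q$ on $\Z^d$ with finite support $Q$, such that $Q-Q$ generates $\Z^d$. (Simple random walk is included, after passing to a sublattice.) Our vertex set is $\Z^d\times\Z$, with origin $o$. A vertex $v=(x,n)$ has \emph{height} $h(v)=n$, and for $s\in Q$ we write $v+s=(x+s,n+1)$. Let $(\xi_v)$ be independent with law $q$, and call $\pi(v)=v+\xi_v$ the \emph{parent} of $v$. The trajectories $v,\pi(v),\pi^2(v),\dots$ are coalescing random walks. We write
\[
\eta=\bP(\text{two independent $q$-walks from the same point never meet again}),
\]
which is positive because $d\ge3$.

The \emph{past} of $v$ is the tree $\mathcal T_v$ of vertices whose trajectories visit $v$. Let $N_k(v)$ be the number of its vertices at height $h(v)-k$. This is a martingale in $k$. Since no finite non-empty set is invariant under $Q-Q$, it has probability bounded away from $0$ of changing at any step at which it is positive. So $\mathcal T_v$ is almost surely finite.

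Independently of the forest, $P_v$ cars arrive at $v$, where the $P_v$ are independent and Poisson($\alpha$). We couple all values of $\alpha$ by means of Poisson processes. The numbers $X_v$ of cars visiting $v$ and $Y_v$ of cars leaving $v$ satisfy
\begin{equation}\label{eq:rec}
X_v=P_v+\sum_{u:\pi(u)=v}Y_u,\qquad Y_v=(X_v-1)^+ .
\end{equation}
We call $Y_v$ the \emph{flux} at $v$, and say that $v$ is \emph{occupied} if $X_v\ge1$ and \emph{free} otherwise. Put $X=X_o$, $Y=Y_o$ and $y=\E Y$.

\subsection{An infinite spine}

The analogue of the tree conditioned to be infinite is obtained as follows. Take a two-sided $q$-walk $(\gamma_n)_{n\in\Z}$ with $\gamma_0=o$ and $h(\gamma_n)=n$. Set $\pi(\gamma_n)=\gamma_{n+1}$, and sample everything else as before. Write $\bP^*$ for the resulting law, and $\mathcal A_\alpha$ for the event that all cars in the infinite tree $\mathcal T_o$ park in that tree.

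Let $J_n$ be the number of cars which reach $\gamma_n$ other than from $\gamma_{n-1}$. This sequence is stationary and ergodic, being a shift-equivariant function of independent layers. Define
\[
\mu=\mu(\alpha)=\E^*J_0,\qquad \Delta=1-\mu,\qquad \alpha_c=\sup\{\alpha:\mu(\alpha)\le1\}.
\]
The function $\mu(\alpha)-\alpha$ is non-negative, non-decreasing and left-continuous. In the setting of Theorem~\ref{thm:GP}, the corresponding quantities are $\eta=1$ and $\Delta=\sqrt{1-2\alpha}$. The following preliminary result identifies $\alpha_c$ as the critical point. Note that $\bP(X\ge1)$ is the density of cars which park.

\begin{prop}\label{prop:crit}
We have $\mu(\alpha_c)=1$; in particular, $\alpha_c>0$. If $\alpha\le\alpha_c$ then $\bP(X\ge1)=\alpha$, $\E X\le1/\eta$ and $\Delta\le\bP^*(\mathcal A_\alpha)\le C\Delta$. If $\alpha>\alpha_c$ then $\bP(X\ge1)<\alpha$ and $\E X=\infty$.
\end{prop}

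\subsection{Main results}

\begin{thm}\label{thm:tail}
Let $d\ge3$. There is a constant $A=A(q)\in(0,\infty)$ such that, at $\alpha=\alpha_c$,
\[
\bP(X>m)\sim Am^{-3/2}\qquad\text{as }m\to\infty.
\]
More generally, if $m\to\infty$ and $\alpha\uparrow\alpha_c$ with $m\Delta^2$ bounded, then
\[
\bP(X>m)\sim Am^{-3/2}\exp\Big(-\frac{m\Delta^2}{4\pi\eta^2A^2}\Big).
\]
Moreover, $\Delta\,\E[X^2]\to4\pi\eta A^2$ as $\alpha\uparrow\alpha_c$.
\end{thm}

Our second result concerns the square roots in Theorem~\ref{thm:GP}. Let $\chi$ be the expected distance travelled by one additional car placed at $o$.

\begin{thm}\label{thm:sqrt}
\begin{enumerate}
\item If $d\ge3$ then $\bP^*(\mathcal A_\alpha)\le C\sqrt{\alpha_c-\alpha}$ for $\alpha\le\alpha_c$.
\item If $d\ge11$ then, for $\alpha_c/2\le\alpha<\alpha_c$, each of
\[
\Delta,\qquad \bP^*(\mathcal A_\alpha),\qquad \E_{\alpha_c}X-\E_\alpha X,\qquad 1/\chi
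\]
lies between two positive constant multiples of $\sqrt{\alpha_c-\alpha}$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:tail} comes from an asymptotic equation for the Laplace transform of $Y$. For $t\in(0,1]$ put
\[
\vartheta(x)=1-e^{-tx},\qquad \psi(x)=tx-\vartheta(x),\qquad \Psi=\Psi(t)=\E\psi(Y).
\]

\begin{thm}\label{thm:key}
Let $d\ge3$. There is $c_*\in(0,\infty)$ such that, as $(t,\alpha)\to(0,\alpha_c)$ with $\alpha\le\alpha_c$,
\[
\eta\Psi^2+2t\Delta\Psi=(c_*+o(1))\,t^3 .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:tail}, assuming Theorem~\ref{thm:key}]
Put $A=\sqrt{c_*/\eta}/(2\sqrt\pi)$. By passing to subsequences we may suppose that $m\Delta^2\to\lambda\in[0,\infty)$. Fix $x>0$, take $t=x/m$ and solve the quadratic equation for $\Psi$. This gives
\begin{align*}
\int_0^\infty(1-e^{-xz})\,m^{3/2}\bP(Y>mz)\,dz=\frac{\sqrt m\,\Psi}{t}
&\longrightarrow\frac{\sqrt{\lambda+\eta c_*x}-\sqrt\lambda}{\eta}\\
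&\qquad=\int_0^\infty(1-e^{-xz})\,Az^{-3/2}e^{-\lambda z/(\eta c_*)}\,dz .
\end{align*}
Subtract this relation from the same one at $x+1$. The continuity theorem for Laplace transforms \cite[Section XIII.1]{Feller} then shows that the measures $m^{3/2}\bP(Y>mz)\,dz$ converge vaguely on $(0,\infty)$. Their densities are monotone and the limiting density is continuous, so the densities converge locally uniformly. Since $Y=(X-1)^+$, the first two assertions follow.

For fixed $\alpha<\alpha_c$ near $\alpha_c$, Theorem~\ref{thm:key} gives $\Psi=O(t^2)$. Hence $2\Psi/t^2\to\E[Y^2]<\infty$ as $t\to0$. Dividing the equation by $t^3$ and letting first $t\to0$ and then $\alpha\uparrow\alpha_c$, we obtain $\Delta\E[Y^2]\to c_*=4\pi\eta A^2$.
\end{proof}

On a Galton--Watson tree, Theorem~\ref{thm:key} follows by expanding the recursion~\eqref{eq:rec}, since the fluxes of siblings are independent. On the lattice their correlations are of order one. We express these correlations exactly, as a sum over loops formed by two walks which separate and later meet. The same sum appears in $\mu$, and the two leading contributions cancel. What remains is summable for $d\ge3$, and it alters the constant $c_*$. This remainder is not small, so a separate argument is needed to see that $c_*\neq0$. We show that $c_*=0$ would force $Y$ to have finite variance at $\alpha_c$, which is impossible.

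Several ingredients have precedents. The walk along a spine is taken from~\cite{GP,Jones}, and differentiation in the density of cars from~\cite{CH}. The Laplace transform equation is the starting point of the mean-field calculation in~\cite{MKB}. Negative dependence for coalescing walks, and the appearance of $\eta$ as an effective rate of coalescence, are familiar from~\cite{BG,BK}. Lemma~\ref{lem:switch} below is an exact form of a standard negative association argument~\cite{JP}.

Section~\ref{sec:path} studies the cars seen along a single trajectory and contains the proof of Proposition~\ref{prop:crit}. Theorem~\ref{thm:key} is proved in Section~\ref{sec:crit}, and Theorem~\ref{thm:sqrt} in Section~\ref{sec:sqrt}. Section~\ref{sec:gen} describes what remains open.

\section{Parking along a path}\label{sec:path}

Constants $c,C$, and those implicit in $\lesssim$, depend only on $q$ and on any exponents that have been fixed. The letter $\delta$ denotes an arbitrarily small positive exponent, which may change from line to line. We use the standard bound
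\[
p_k:=\max_xq^{*k}(x)\lesssim k^{-d/2};
\]
see \cite[Section 7]{Spitzer}. For non-negative arguments we have
\[
\psi(x)\asymp\min(tx,t^2x^2),\qquad 0\le\psi'(x)\le\min(t,t^2x),\qquad \psi\Big(\sum_{i=1}^nx_i\Big)\le n\sum_{i=1}^n\psi(x_i).
\]

To \emph{block} a set $\Gamma$ of vertices is to replace $Y_w$ by $0$ for each $w\in\Gamma$ in~\eqref{eq:rec}. This can only lower the fluxes. The \emph{entry variables} of $\Gamma$ are the $P_w$, $w\in\Gamma$, together with the $Y_u\ind_{\{\pi(u)=w\}}$, $u\notin\Gamma$, $w\in\Gamma$, all computed with $\Gamma$ blocked. The \emph{input} at $w$ is the sum of its entry variables. If we condition on the presence of some trajectories, the other variables remain independent, and the fluxes along these trajectories are found by parking their inputs.

Under $\bP$, let $\gamma_n=\pi^n(o)$ for $n\ge0$. By the last remark, we may generate $\gamma$ as a $q$-walk and then block it in an independent environment. Let $J_n$ be the input at $\gamma_n$ for $n\ge1$, let $J_0=X-P_o$, and put
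\[
S_n=\sum_{i=0}^n(J_i-1),\qquad \tau_K=\min\{n\ge0:S_n=-K\}\quad(K\ge1).
\]
An additional car at $o$ travels a distance $\tau_{P_o+1}$, and $P_o$ is independent of $(S_n)$.

With $o$ blocked, let $F_k$ be the number of free vertices among $\gamma_1,\dots,\gamma_k$, and let $R_k$ be the flux at $\gamma_k$. Unblocking $o$ increases this flux by
\[
D_k=(Y-F_k)^+,\qquad\text{and we write}\quad \varphi(k)=\E D_k .
\]
Both $R_k$ and $D_k$ are increasing functions of the entry variables, and $D_k$ decreases in $k$.

Translation invariance gives the \emph{mass transport} identity
\[
\E\sum_{v:\pi^k(v)=o}f(v,o)=\E f(o,\gamma_k)
\]
for non-negative translation-invariant $f$. Let $\mathcal C_v$ be the set of $u\in\mathcal T_v$ such that the whole path from $u$ to $v$ is occupied. An additional car at $u$ raises $Y_v$ precisely when $u\in\mathcal C_v$, and mass transport gives $\E|\mathcal C_o|=\chi$. Conditioning on the forest and differentiating the Poisson probabilities, we obtain, in integrated form,
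\begin{equation}\label{eq:deriv}
y'=\chi,\qquad \mu'=1+\chi^*,\qquad \frac{d}{d\alpha}\bP(X\ge1)=\bP(\tau_{P_o+1}<\infty).
\end{equation}
Here $\chi^*$ is the $\bP^*$-expected number of vertices off the spine from which an additional car would join it at $\gamma_0$. We have $\chi^*\le\chi$, since blocking only frees vertices.

The following observation holds because the transition matrix of a $q$-walk is doubly stochastic.
\begin{itemize}
\item[$(*)$] Condition on some directed paths, with union $\Gamma$, being present in the forest. For each $w\in\Gamma$, the expected number of vertices at a given height whose trajectory first meets $\Gamma$ at $w$ is at most $1$.
\end{itemize}
Adding trajectories one at a time gives $\E[N_k(o)^{j+1}]\le\prod_{i=1}^j(1+ik)\le j!(k+1)^j$, and so
\begin{equation}\label{eq:N}
\bP(N_k(o)>x(k+1))\le Ce^{-cx}.
\end{equation}

\subsection{Switching}

Let $\omega=(\xi_v,P_v)_v$, and let $\omega'$ be an independent copy. Order the vertices by height, and lexicographically within each height. Let $\omega^v$ be the environment which takes $\xi_u$ from $\omega'$ for $u$ up to and including $v$, takes $P_u$ from $\omega'$ when $h(u)\le h(v)$, and otherwise agrees with $\omega$. For a function $f$ of entry variables, let $\partial_{v,s}f$ be its value when $\xi_v$ is set to $s$, minus its value when $v$ is blocked.

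\begin{lemma}\label{lem:switch}
Let $f$ and $g$ be non-negative, increasing, integrable functions of two disjoint finite families of entry variables of $\Gamma$. Then
\[
\E f\,\E g-\E[fg]=\sum_{v\notin\Gamma}\ \sum_{s,s'\in Q}q(s)q(s')\,\E\big[\partial_{v,s}f(\omega)\,\partial_{v,s'}g(\omega^v)\big]\ \ge0.
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume that $f$ and $g$ are bounded. The quantity $\E[f(\omega)g(\omega^v)]$ equals $\E f\,\E g$ when $h(v)$ is large. It tends to $\E[fg]$ as $h(v)\to-\infty$, because pasts are finite. Only finitely many vertices at each height are relevant, so we may switch the variables used by $g$ from $\omega$ to $\omega'$ one at a time.

When $P_u$ is switched, the trajectory of $u$ is still the same in the two environments. So $P_u$ affects at most one of $f$ and $g$, and the expectation does not change.

When $\xi_v$ is switched, condition on all the other variables. We may then write $f=f_0+f_1(\xi_v)$ and $g=g_0+g_1(\xi_v)$, where $f_1(s)=\partial_{v,s}f\ge0$ and $g_1(s)=\partial_{v,s}g\ge0$. The trajectory of $v+s$ is the same in the two environments, so the edge from $v$ to $v+s$ feeds at most one entry variable. Hence $f_1(s)g_1(s)=0$ for every $s$. Making the two copies of $\xi_v$ independent therefore increases the expectation by $\sum_{s,s'}q(s)q(s')f_1(s)g_1(s')$.
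\end{proof}

\begin{cor}\label{cor:NA}
If $f\ge0$ is an increasing function of $P_o,J_0,\dots,J_n$, and $g\ge0$ is increasing, then
\[
\E[f\,g(J_{n+1},\dots,J_{n+m})]\le\E f\;\E g(J_1,\dots,J_m).
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:switch} conditionally on $\gamma$. Then unblock $\gamma_0,\dots,\gamma_{n-1}$ in the factor involving $g$, which increases that factor. The two conditional expectations now depend on disjoint sets of steps of $\gamma$.
\end{proof}

\subsection{A Wald identity}

Suppose that $y<\infty$. Given a two-sided walk $\gamma$ and an independent environment, let $\bar J_n^{(j)}$ be the conditional mean of $X_{\gamma_n}$ given $\gamma$, when $\gamma_{n-1},\dots,\gamma_{n-j}$ are blocked. Thus $\bar J_n^{(0)}=\alpha+y$, and $\E\bar J_n^{(j)}\downarrow\mu$ as $j\to\infty$. Under $\bP$ we have $\E[J_n\mid\gamma]=\bar J_n^{(n)}$ for $n\ge1$. Put
\[
B_{n,j}=\bar J_n^{(j-1)}-\bar J_n^{(j)},
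\]
which is a function of the steps of $\gamma$ between times $n-j$ and $n$.

\begin{lemma}\label{lem:B}
We have $0\le B_{n,j}\le b_j:=p_{\lceil j/2\rceil}\varphi(\lfloor j/2\rfloor)$, and
\[
\mu=\alpha+y-\sum_{j\ge1}\E B_{0,j}\ \ge\ \alpha+\eta y .
\]
\end{lemma}

\begin{proof}
Blocking $w=\gamma_{n-j}$ has an effect only if the trajectory of $w$ in the environment reaches $\gamma_n$ without meeting $\gamma$ in between. The effect is at most the contribution of $Y_w$ to the flux $\lfloor j/2\rfloor$ steps later, computed with nothing else blocked. This contribution has mean $\varphi(\lfloor j/2\rfloor)$ and is independent of the remaining $\lceil j/2\rceil$ steps of the trajectory. So $B_{n,j}\le b_j$.

The effect is also at most $Y_w$. Hence $\E B_{0,j}$ is at most $y$ times the probability that two walks from the same point first meet again at time $j$. These probabilities sum to $1-\eta$.
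\end{proof}

Put $\kappa_n=2\sum_{j>n}b_j$, so that $\kappa_n\lesssim y(n+1)^{1-d/2}$. In the next lemma we allow the mean number of arrivals at $\gamma_n$ to be lowered by a deterministic amount $\varepsilon_n\in[0,\alpha]$, for $n\ge1$. We set $\varepsilon_0=\alpha$, to account for the omission of $P_o$ from $J_0$.

\begin{lemma}\label{lem:wald}
Let $T=\tau_K\wedge m$ and $\mathcal E=-\sum_n\E\,\mathrm{Cov}(\ind_{\{T\ge n\}},J_n\mid\gamma)$. Then $\mathcal E\ge0$ and
\begin{equation}\label{eq:wald}
\Big|\,\E\sum_{n=0}^T(\Delta+\varepsilon_n)+\E S_T+\mathcal E\,\Big|\le\E\sum_{n=0}^T\kappa_n .
\end{equation}
In particular,
\begin{equation}\label{eq:waldup}
\E\sum_{n=0}^T(\Delta+\varepsilon_n-\kappa_n)\le K .
\end{equation}
\end{lemma}

\begin{proof}
The event $\{T\ge n\}$ is increasing in $J_0,\dots,J_{n-1}$, so $\mathcal E\ge0$ by Lemma~\ref{lem:switch}. The expression inside the modulus in~\eqref{eq:wald} is the expectation of
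\[
\sum_{n=0}^T(\bar J_n^{(n)}-\mu)=\sum_{n=0}^T\sum_{j>n}\E B_{n,j}-\sum_{j\ge1}\sum_{n=j}^T(B_{n,j}-\E B_{n,j}).
\]
The first sum on the right lies between $0$ and $\frac12\sum_{n\le T}\kappa_n$. In the second, $B_{n,j}$ is independent of $\{T\ge n-j\}$, so $\sum_{n=j}^{T+j}(B_{n,j}-\E B_{n,j})$ has mean $0$. Extending the inner sum in this way adds $j\wedge(T+1)$ terms, each of modulus at most $b_j$. Since $\sum_jb_j\,(j\wedge(T+1))=\frac12\sum_{n\le T}\kappa_n$, we obtain~\eqref{eq:wald}. Then~\eqref{eq:waldup} follows from $S_T\ge-K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Consider the capped process in which $(X_v-1)^+$ is replaced in~\eqref{eq:rec} by $(X_v-1)^+\wedge M$. Its values of $y$ and $\mu$ are finite and continuous in $\alpha$, and they increase to the uncapped values as $M\to\infty$. Adding $x$ cars at a vertex still raises each flux by between $0$ and $x$. So Lemmas~\ref{lem:switch}, \ref{lem:B} and~\ref{lem:wald} hold for the capped process, with $y$ in place of $\varphi$, and we still have $\mu'\le1+\E\tau_{P_o+1}$.

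Letting $M\to\infty$ shows that $\mu\ge\alpha+\eta y$ always holds. For $\alpha\le\alpha_c$ we have $\mu\le1$ by left-continuity. Hence $\E X=\alpha+y\le1/\eta$, and $\bP(X\ge1)=\E X-\E Y=\alpha$.

Write $\Delta_M$ for the capped version of $\Delta$. Wherever $\Delta_M>0$, the capped value of $y$ is at most $1/\eta$, and~\eqref{eq:waldup} gives
\[
\Delta_M\E[T+1]\le K+C\sqrt{\E[T+1]}.
\]
Hence $\E\tau_K\lesssim K\Delta_M^{-2}$, and so $-\Delta_M'\lesssim\Delta_M^{-2}$, uniformly in $M$. If $\Delta(\alpha_c)$ were positive, then all the $\Delta_M$ would exceed $\Delta(\alpha_c)/2$ on a common interval to the right of $\alpha_c$. This contradicts the definition of $\alpha_c$, and therefore $\mu(\alpha_c)=1$.

If $\alpha>\alpha_c$ then $\mu>1$, so $\inf_nS_n>-\infty$ almost surely under $\bP^*$ by the ergodic theorem. The same holds under $\bP$, where the inputs $J_1,J_2,\dots$ are larger. So $\bP(\tau_{P_o+1}=\infty)>0$ for all $\alpha>\alpha_c$, and~\eqref{eq:deriv} gives $\bP(X\ge1)<\alpha$. This is incompatible with $\E X<\infty$.

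Finally, let $\alpha<\alpha_c$. Under $\bP^*$ the sequence $Y_{\gamma_n}$ is finite and stationary, with increments $J_n-1+\ind_{\{\gamma_n\text{ free}\}}$. Integrable increments of a stationary sequence have mean $0$, so $\bP^*(o\text{ is free})=\Delta$. Now $\mathcal A_\alpha=\{Y_o=0\}$, and this event contains $\{o\text{ is free}\}$. Given $\mathcal A_\alpha$, the vertex $\gamma_1$ is free with probability at least $e^{-\alpha}\prod_{s\in Q}(1-q(s))$. This proves the bounds on $\bP^*(\mathcal A_\alpha)$, and the case $\alpha=\alpha_c$ follows by monotonicity.
\end{proof}

\subsection{Estimates at the critical point}

For the rest of this section $\alpha=\alpha_c$. Upper bounds on increasing quantities then hold for smaller $\alpha$ too.

\begin{lemma}\label{lem:pers}
For every $\delta>0$ we have $\bP(\tau_K>m)\lesssim Km^{-1/2+\delta}$.
\end{lemma}

\begin{proof}
Write $\tilde\bP$ for the law in which the arrivals at $\gamma_1,\dots,\gamma_m$ are lowered by $\varepsilon_n\le\alpha/2$. A direct computation with Poisson distributions shows that, for each real $\rho$,
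\begin{equation}\label{eq:lr}
\tilde\E\big[(d\bP/d\tilde\bP)^\rho\big]\le\exp\Big(C_\rho\sum_{n=1}^m\varepsilon_n^2\Big).
\end{equation}

We first show that $\tau_K$ is finite. Take $\varepsilon_n=\lambda/\sqrt m$. By~\eqref{eq:waldup}, $\lambda\tilde\E T/\sqrt m\le K+C\sqrt m$. For a suitable constant $\lambda$ and all large $m$, this gives $\tilde\bP(\tau_K\le m)\ge1/2$. By~\eqref{eq:lr} and the Cauchy--Schwarz inequality, $\bP(\tau_K<\infty)\ge c$ for some $c>0$ independent of $K$. Hence $\bP(\inf_nS_n>-\infty)\le1-c$. Taking monotone limits in Corollary~\ref{cor:NA}, we obtain
\[
\bP(\tau_K=\infty)\le\bP(\tau_K>m)\,\bP(\inf\nolimits_nS_n>-\infty)\le(1-c)\,\bP(\tau_K>m).
\]
Letting $m\to\infty$ gives $\bP(\tau_K=\infty)=0$. Therefore $F_k\to\infty$ almost surely, $\varphi(k)\to0$, and $\kappa_n=o(n^{-1/2})$.

Now take $\varepsilon_n=m^{-1/2}+\kappa_n\ind_{\{n\ge n_0\}}$, where $n_0$ is a large constant and $m$ is large. By~\eqref{eq:waldup}, $\tilde\E T\le(K+C)\sqrt m$, and so $\tilde\bP(\tau_K>m)\lesssim K/\sqrt m$. Since $\sum_{n=1}^m\varepsilon_n^2=o(\log m)$, H\"older's inequality and~\eqref{eq:lr} give
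\[
\bP(\tau_K>m)\lesssim m^{\delta}(K/\sqrt m)^{1-1/\rho}
\]
for any fixed $\rho>1$. The lemma follows on taking $\rho$ large.
\end{proof}

\begin{lemma}\label{lem:R}
For $k\ge2$, $m\ge0$ and $t\in(0,1]$,
\[
\E R_k\le m+C+Ck\log k\;\E(Y-m)^+\qquad\text{and}\qquad \E\psi(R_k)\lesssim(k\log k)\,\Psi .
\]
\end{lemma}

\begin{proof}
We have $R_k\le Y_{\gamma_k}$, and $\E f(Y_{\gamma_k})=\E[N_k(o)f(Y)]$ by mass transport. Apply this with $f(x)=(x-m)^+$ and with $f=\psi$. It then suffices to bound the contribution of the event $\{N_k(o)>C_1k\log k\}$. By~\eqref{eq:N}, this event has probability $O(k^{-3d-2})$ if $C_1$ is large.

Condition on the $\xi_v$ with $h(v)\ge-k$. Then $Y$ is at most a sum of $O(k^{d+1})$ variables, each with the law of $Y$ or of $P_o$. Since $\E\psi(P_o)\lesssim t^2\lesssim\Psi$, the conditional means of $Y$ and $\psi(Y)$ are $O(k^{d+1})$ and $O(k^{2d+2}\Psi)$. Also $N_k(o)\lesssim k^d$. The two contributions are therefore $O(1)$ and $O(\Psi)$.
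\end{proof}

\begin{cor}\label{cor:var}
At $\alpha=\alpha_c$ we have $\E[Y^2]=\infty$.
\end{cor}

\begin{proof}
We have $R_k\ge\big(\sum_{i=1}^k(J_i-1)\big)^+$ and $\E J_i\ge\mu=1$. The arrivals at $\gamma_1,\dots,\gamma_k$ are independent of the other terms in this sum. Conditioning on them and applying Jensen's inequality gives $\E R_k\ge c\sqrt k$. Lemma~\ref{lem:R}, with $m=c\sqrt k/2$, now shows that $\E(Y-m)^+\gtrsim1/(m\log m)$ for large $m$. Integrating in $m$ proves the claim.
\end{proof}

For $a\in[0,1)$, we say that $\mathrm H(a)$ holds if $\Psi(t)\lesssim t^{1+a}$ at $\alpha_c$. Since $y<\infty$, $\mathrm H(0)$ holds. Taking $t=1/k$, we see that $\mathrm H(a)$ implies
\begin{equation}\label{eq:Ha}
\E[Y(Y\wedge k)]\lesssim k^{1-a}.
\end{equation}

\begin{cor}\label{cor:decay}
If $\mathrm H(a)$ holds with $a>0$, then $\varphi(k)\lesssim k^{-a/2+\delta}$ and $\E R_k\lesssim k^{1/(1+a)+\delta}$.
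\end{cor}

\begin{proof}
By~\eqref{eq:Ha} we have $\bP(Y\ge K)\lesssim K^{-1-a}$ and $\E(Y-m)^+\lesssim m^{-a}$. The second assertion follows from Lemma~\ref{lem:R} with $m=k^{1/(1+a)}$. For the first, note that $F_k<K$ implies $\tau_{K+1}>k$. So Corollary~\ref{cor:NA} and Lemma~\ref{lem:pers} give
\[
\varphi(k)=\sum_{K\ge1}\bP(Y\ge K,\ F_k<K)\lesssim\sum_{K\ge1}K^{-1-a}\min(1,Kk^{-1/2+\delta}).\qedhere
\]
\end{proof}

\section{Parking at the critical point}\label{sec:crit}

Throughout this section $\alpha\le\alpha_c$.

\subsection{Loops}

A \emph{loop of length $k\ge1$} is a pair $(\beta,\beta')$ of directed paths of length $k$, from a common vertex $v$ to $o$, with no common interior vertex. Its weight is the product of $q(s)$ over the $2k$ steps. The total weight of the loops of length $k$ is the probability that two walks first meet again at time $k$. So all the loops together have weight $1-\eta$.

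Given a loop, take the environments $\omega$ and $\omega^v$, and make the interior vertices of $\beta$ and $\beta'$ follow these paths in both. In $\omega$, define three variables:
\begin{itemize}
\item $Y$ is the flux at $v$;
\item $R$ is the flux at the last interior vertex of $\beta$ when $v$ is blocked;
\item $D$ is the increase in this last flux when the cars leaving $v$ are sent along $\beta$.
\end{itemize}
For $k=1$ we set $R=0$ and $D=Y$. Define $Y',R',D'$ in the same way from $\beta'$ and $\omega^v$. Then $(Y-k)^+\le D\le Y$. The variable $Y$ has the law of $Y_o$ and is independent of $(Y',R',D')$. The same statements hold with primed and unprimed variables exchanged.

For a function $\Phi$ of $k$ and these six variables, let $\av{\Phi}_k$ be the weighted sum of $\E\Phi$ over the loops of length $k$, and let $\av\Phi=\sum_k\av\Phi_k$. We average this measure with its image under the exchange of primed and unprimed variables, so that it is symmetric. For increasing functions $f,g$ which vanish at $0$ and grow at most linearly, put
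\[
\Lambda(f,g)=\E\sum_{u\ne u'}f(Y_u)\,g(Y_{u'}),
\]
where the sum is over ordered pairs of children of $o$.

\begin{prop}\label{prop:loop}
We have $\av{D'}_k=\E B_{0,k}$, so that $\mu=\alpha+y-\av{D'}$. Moreover,
\[
\Lambda(f,g)=\E f(Y)\,\E g(Y)-\big\langle(f(R+D)-f(R))\,(g(R'+D')-g(R'))\big\rangle .
\]
\end{prop}

\begin{proof}
In the definition of $B_{0,k}$, let $\beta$ be the last $k$ steps of the spine, and condition on the trajectory $\beta'$ of $v=\gamma_{-k}$ in the environment. Blocking $v$ lowers $X_o$ by an amount with the law of $D'$ if $(\beta,\beta')$ is a loop, and has no effect otherwise. This proves the first assertion.

For the second, let $u\neq u'$ be possible children of $o$. Their choices of parent are independent of $(Y_u,Y_{u'})$. Apply Lemma~\ref{lem:switch} to $f(Y_u)$ and $g(Y_{u'})$, with $\Gamma=\{u,u'\}$. The term indexed by $(v,s,s')$ vanishes unless the trajectory of $v+s$ visits $u$ and that of $v+s'$ visits $u'$, in which case these trajectories are disjoint up to height $-1$. Conditioning on them and summing over $u\neq u'$ produces the loops of length at least $2$. The loops of length $1$ remove the diagonal $u=u'$ from the product $\E f(Y)\,\E g(Y)$.
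\end{proof}

Now put
\[
r=\vartheta(D)\vartheta(R),\qquad U=\psi(R+D)-\psi(R)=\psi(D)+r,\qquad H=U-\psi(Y),
\]
and define $r',U'$ similarly. We record that
\begin{equation}\label{eq:elem}
0\le U\le tD,\qquad 0\le r\le t^2DR,\qquad 0\le\psi(Y)-\psi(D)\le t^2\,Y(Y\wedge k).
\end{equation}

\begin{prop}\label{prop:identity}
Uniformly in $\alpha\le\alpha_c$ and $t\le1$,
\begin{equation}\label{eq:main}
\eta\Psi^2+2t\Delta\Psi=c_3t^3-2t\av{HD'}+W+O(t^2\Psi+t^4).
\end{equation}
Here $c_3=c_3(\alpha)$ is bounded and left-continuous, and $W=\av{UU'}-(1-\eta)\Psi^2$ satisfies
\begin{equation}\label{eq:W}
-\big\langle\min(\Psi^2,\,2t^2ky\Psi)\big\rangle\le W\le2\av{rU'} .
\end{equation}
\end{prop}

\begin{proof}
Put $G=\E\vartheta(Y)=ty-\Psi$. Since $\bP(X=0)=1-\alpha$, the recursion~\eqref{eq:rec} gives
\[
1-G+(e^t-1)(1-\alpha)=e^{t-\alpha(1-e^{-t})}\;\E\prod_{u:\pi(u)=o}(1-\vartheta(Y_u)).
\]
Expand the product, which has at most $|Q|$ factors. The terms of order at most two contribute $1-G+\frac12\Lambda(\vartheta,\vartheta)$. By Lemma~\ref{lem:switch}, the terms of order at least four contribute $O(t^4)$. By the same lemma, replacing $\vartheta(x)$ by $tx$ in the terms of order three causes an error $O(t^2\Psi)$. The exponential prefactor is smooth in $t$ and equals $1+(1-\alpha)t+O(t^2)$. Dividing by it and rearranging, we find that
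\[
\Lambda(\vartheta,\vartheta)=c_2t^2+c_3t^3-2(1-\alpha)t\Psi+O(t^2\Psi+t^4).
\]
Here $c_2$ and $c_3$ are polynomials in $\alpha$, $y$ and $\E\sum Y_uY_{u'}Y_{u''}$, the sum being over triples of distinct children of $o$. Since $\Psi=o(t)$, letting $t\to0$ identifies $c_2=\Lambda(\id,\id)$.

On the other hand,
\[
\Lambda(\vartheta,\vartheta)=t^2\Lambda(\id,\id)-2t\Lambda(\psi,\id)+\Lambda(\psi,\psi).
\]
Proposition~\ref{prop:loop} and the independence of $Y$ and $D'$ give
\[
\Lambda(\psi,\id)=y\Psi-\Psi\av{D'}-\av{HD'}=(\mu-\alpha)\Psi-\av{HD'},\qquad \Lambda(\psi,\psi)=\eta\Psi^2-W.
\]
Comparing the two expressions for $\Lambda(\vartheta,\vartheta)$ proves~\eqref{eq:main}.

The upper bound in~\eqref{eq:W} follows from $UU'\le\psi(Y)\psi(Y')+rU'+Ur'$. The lower bound follows from $U\ge\psi((Y-k)^+)$, the independence of $Y$ and $Y'$, and $\E\psi((Y-k)^+)\ge\Psi-t^2ky$.
\end{proof}

\subsection{Bounding the loops}

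We begin with an upper bound on $\Psi$ which is almost sharp.

\begin{lemma}\label{lem:first}
$\mathrm H(a)$ holds for every $a<1/2$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_c$. We have $H=r-(\psi(Y)-\psi(D))$ and $W\le2t\av{rD'}$, so the terms involving $r$ make a non-positive contribution to~\eqref{eq:main}. Since $Y$ is independent of $D'$ and $\av{D'}_k\le b_k\lesssim k^{-3/2}$, we obtain
\[
\Psi^2\lesssim t^3+t\sum_{k\ge1}k^{-3/2}\min\big(\Psi,\ t^2\,\E[Y(Y\wedge k)]\big).
\]
Suppose that $\mathrm H(a)$ holds with $a<1/2$. Splitting the sum at $k=1/t$ and using~\eqref{eq:Ha} gives $\Psi^2\lesssim t^{5/2+a}$. So $\mathrm H(a)$ implies $\mathrm H(1/4+a/2)$, and we iterate this starting from $a=0$.
\end{proof}

Next we estimate the two sides of a loop separately. Let $\Phi$ be a non-negative increasing function of $(D,R)$. For $v$ at height $-k$, let $\Phi[v]$ be the sum, over directed paths $\beta$ from $v$ to $o$, of the probability of $\beta$ multiplied by the mean of $\Phi$ when only $\beta$ is prescribed. Put
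\[
\|\Phi\|_k=\sum_v\Phi[v]+k^{3/2}\max_v\Phi[v].
\]

\begin{lemma}\label{lem:norm}
For two such functions $\Phi_1$ and $\Phi_2$,
\begin{equation}\label{eq:product}
\av{\Phi_1(D,R)\,\Phi_2(D',R')}_k\le k^{-3/2}\,\|\Phi_1\|_k\,\|\Phi_2\|_k .
\end{equation}
If $\alpha=\alpha_c$, $\mathrm H(a)$ holds with $a>0$, and $M=1/(1+a)$, then
\begin{gather*}
\|D\|_k\lesssim k^{-a/2+\delta},\qquad \|DR\|_k\lesssim k^{M-a/2+\delta},\\
\|\psi(D)\|_k\lesssim\Psi,\qquad \|\psi(D)R\|_k\lesssim k^{M+\delta}\,\Psi,\qquad \|D\psi(R)\|_k\lesssim k^{1-a/2+\delta}\,\Psi .
\end{gather*}
\end{lemma}

\begin{proof}
Fix a loop, and let $\Gamma$ consist of $v$ and the interior vertices. The two factors in~\eqref{eq:product} are increasing functions of entry variables of $\Gamma$, in $\omega$ and $\omega^v$ respectively. Their entries at $v$ are already independent, and their other entries form disjoint families. We may therefore continue the switching in the proof of Lemma~\ref{lem:switch} from $\omega^v$ onwards. This bounds the mean of the product by the product of the means. Each mean increases when the other side of the loop is unblocked. Summing over loops gives the bound $\sum_v\Phi_1[v]\Phi_2[v]$, which proves~\eqref{eq:product}.

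Now let $f,g\in\{\id,\psi\}$. The variable $D$ is at most the contribution of $Y$ to the flux after the first $\lfloor k/2\rfloor$ steps of $\beta$. The sum of the other steps takes any given value with probability $O(k^{-3/2})$. Hence $\|f(D)\|_k\lesssim\E f(D_{\lfloor k/2\rfloor})$.

To include $R$, divide the times $1,\dots,k-1$ into $O(\log(k+1))$ intervals $I=(i,i+\ell]$, each with $\ell\le i+1$ and $\ell\le\max(1,k/4)$. Let $R^I$ be the flux at the end of $I$ produced by the inputs in $I$ alone. Then $R\le\sum_IR^I$, and so $g(R)\lesssim\log(k+1)\sum_Ig(R^I)$.

In the term $f(D)g(R^I)$, bound $D$ by the contribution of $Y$ after $\ell-1$ steps. The two factors then depend on disjoint entry variables. Apply Lemma~\ref{lem:switch}, and then unblock the vertices of $\beta$ before time $i$ in the second factor. The resulting conditional means depend on disjoint sets of steps of $\beta$, and they average to $\E f(D_{\ell-1})$ and $\E g(R_\ell)$. For $k\ge4$ at least $k/2$ steps are unused, and these supply a factor $O(k^{-3/2})$ when $v$ is fixed. Therefore
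\[
\|f(D)g(R)\|_k\lesssim\log^2(k+1)\,\max_{1\le\ell\le k}\E f(D_{\ell-1})\,\E g(R_\ell).
\]
The five estimates now follow from Lemma~\ref{lem:R}, Corollary~\ref{cor:decay} and $\psi(D_\ell)\le\psi(Y)$.
\end{proof}

By Lemma~\ref{lem:first}, we may use these estimates with $a=1/2$ and $M=2/3$, absorbing the loss into $\delta$. Together with~\eqref{eq:Ha}, they show that at $\alpha_c$ we have
\begin{equation}\label{eq:summable}
\av{DRD'}_k\lesssim k^{-4/3+\delta},\qquad \av{Y(Y\wedge k)D'}_k\lesssim k^{-5/4+\delta}.
\end{equation}
Both bounds are summable in $k$.

\subsection{Proof of Theorem~\ref{thm:key}}

\emph{Existence of $c_*$.} Let $(t,\alpha)\to(0,\alpha_c)$. For each loop, the six variables increase with $\alpha$ and almost surely eventually equal their values at $\alpha_c$. So $U'/t\to0$, and
\[
H/t^2\to H_0:=DR-\tfrac12(Y^2-D^2),
\]
where the right-hand side is evaluated at $\alpha_c$. By~\eqref{eq:elem}, \eqref{eq:summable} and dominated convergence,
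\[
\av{HD'}=t^2\big(\av{H_0D'}+o(1)\big),\qquad \av{rU'}=o(t^3).
\]
Also $\Psi=o(t)$, uniformly in $\alpha\le\alpha_c$. So~\eqref{eq:main} and the upper bound in~\eqref{eq:W} give $\Psi^2=O(t^3)$. The lower bound in~\eqref{eq:W} then shows that $W=o(t^3)$, by dominated convergence in $k$. This proves the formula of the theorem, with
\[
c_*=c_3(\alpha_c)-2\av{H_0D'}\in[0,\infty).
\]

\emph{Positivity of $c_*$.} Suppose that $c_*=0$, and let $\alpha=\alpha_c$. Since $\psi(Y)-\psi(D)\le\frac12t^2(Y^2-D^2)$, we have $t^2H_0-H\le t^2DR-r$. Substituting $c_3=2\av{H_0D'}$ in~\eqref{eq:main} therefore gives
\begin{equation}\label{eq:zero}
\Psi^2\lesssim\av\Theta+t^2\Psi+t^4,\qquad\text{where}\quad\Theta=t(t^2DR-r)D'+rU'.
\end{equation}
We bound $\Theta$ in two ways. First, $U'\le tD'$ gives $\Theta\le t^3DRD'$. Secondly, we have $t^2DR-r\le tR\psi(D)+tD\psi(R)$ and $U'\le\psi(D')+t^2D'R'$, so that
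\[
\Theta\le t^2\big(\psi(D)R+D\psi(R)\big)D'+t^2DR\,\psi(D')+t^4DR\,D'R'.
\]
Under $\mathrm H(a)$, Lemma~\ref{lem:norm} now yields
\begin{equation}\label{eq:theta}
\av\Theta_k\lesssim k^{-3/2+\delta}\min\Big\{t^3k^{M-a},\ \ t^2\Psi\big(k^{M-a/2}+k^{1-a}\big)+t^4k^{2M-a}\Big\}.
\end{equation}

Take $a=1/2$, as before. The four exponents of $k$ inside the minimum are $1/6$, $5/12$, $1/2$ and $5/6$. Using the second bound for $k\le t^{-3/2}$ and the first for larger $k$, we obtain from~\eqref{eq:zero} that
\[
\Psi^2\lesssim t^{2-\delta}\Psi+t^{7/2-\delta}.
\]
So $\mathrm H(a)$ holds for every $a<3/4$.

We may therefore use~\eqref{eq:theta} again, with $a=3/4$ and $M=4/7$. The exponents in the second bound are now $11/56$, $1/4$ and $11/28$. All three are smaller than $1/2$, so that bound is summable over all $k$, and~\eqref{eq:zero} becomes $\Psi^2\lesssim t^2\Psi+t^4$. Thus $\Psi=O(t^2)$, and $\E[Y^2]<\infty$ by Fatou's lemma. This contradicts Corollary~\ref{cor:var}, and so $c_*>0$.\qed

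\section{The square-root law}\label{sec:sqrt}

By~\eqref{eq:deriv} we have $-\Delta'=1+\chi^*$. We shall compare $\chi^*$ with $1/\Delta$, using Lemma~\ref{lem:wald} with $\varepsilon_n=0$ for $n\ge1$. Throughout this section $\alpha<\alpha_c$.

\begin{lemma}\label{lem:chiup}
For $d\ge3$ we have $\E[\tau_K+1]\lesssim K/\Delta$, and so $1+\chi\lesssim1/\Delta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:first} and Corollary~\ref{cor:decay} give $\kappa_n\lesssim(n+1)^{-3/4+\delta}$. By Lemma~\ref{lem:pers}, it follows that $\sum_n\kappa_n\bP(\tau_K\ge n)\lesssim K$. Now let $m\to\infty$ in~\eqref{eq:waldup}, and recall that $\chi=\E\tau_{P_o+1}$.
\end{proof}

\begin{lemma}\label{lem:chilow}
For $d\ge11$ and $\alpha\ge\alpha_c/2$ we have $\chi\gtrsim1/\Delta$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_K$. We have $-K\le S_T\le\sum_{n\le\tau}J_n$, and the last sum is integrable by Corollary~\ref{cor:NA} and Lemma~\ref{lem:chiup}. So $\E S_T\to-K$ as $m\to\infty$. Since $\sum_n\kappa_n<\infty$, \eqref{eq:wald} gives
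\[
\Delta\,\E[\tau+1]\ge K-C-\sup_m\mathcal E.
\]
We claim that $\mathcal E\lesssim K^\theta$ for some $\theta<1$. Given this, we fix a large $K$, and the lemma follows from $1+\chi\ge\bP(P_o=K-1)\,\E[\tau+1]$ and $\chi\ge\bP(P_o\ge1)$.

For a vertex $z$, let $\sigma(z)$ be the time at which its trajectory first meets $\gamma$. Apply Lemma~\ref{lem:switch}, conditionally on $\gamma$, to $f=\ind_{\{\tau\ge n\}}$ and $g=J_n$. We have $\partial_{v,s'}g(\omega^v)\le Y'\ind_{\{\sigma(v+s')=n\}}$, where $Y'$ is independent of $\omega$ and has mean at most $y$.

Let $\tau^v$ be the value of $\tau$ when $v$ is blocked. The cars leaving $v$ affect only inputs at times later than $h(v)$. So $\partial_{v,s}f\ne0$ requires both $\sigma(v+s)<n$ and $h(v)<\tau^v<n$. If $\xi_v=s'$ and $\sigma(v+s')=n$, then these cars affect only $J_n$, and so $\tau^v=\tau$. Averaging over $s'$ therefore gives
\[
\mathcal E\le y\sum_{\ell\ge1}\sum_{n\ge1}\E[Z_{n,\ell};\ n-\ell<\tau<n].
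\]
Here $Z_{n,\ell}$ counts the vertices $v\notin\gamma$ at height $n-\ell$ such that $\sigma(v)=n$ and $\sigma(v+s)<n$ for some $s\in Q$.

By $(*)$, the expected number of pairs $(v,s)$ at this height with $\sigma(v+s)<n$ is at most $|Q|\ell$. Given $\gamma$ and the trajectory of $v+s$, the probability that $\sigma(v)=n$ is at most $p_\ell$. So $\E Z_{n,\ell}\lesssim\ell p_\ell$. Given $\gamma$ and both trajectories, two further applications of $(*)$ bound the second moment of $N_\ell(\gamma_n)$ by $C\ell^2$. Since $Z_{n,\ell}\le N_\ell(\gamma_n)$, we get $\E[Z_{n,\ell}^3]\lesssim\ell^3p_\ell$. By interpolation,
\[
\E[Z_{n,\ell}^\rho]^{1/\rho}\lesssim\ell^{1-d/(2\rho)}\qquad(1\le\rho\le3).
\]

The terms with $n\le\ell$ contribute at most $C\sum_\ell\ell^2p_\ell<\infty$. For the others, put $j=n-\ell\ge1$. The variable $Z_{n,\ell}$ is determined by the steps taken at heights at least $j$, as seen from $\gamma_j$, so it is independent of $\{\tau>j\}$. Applying H\"older's inequality to the expectation and then to the sum, we obtain
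\[
\sum_{L\le j<2L}\E[Z_{j+\ell,\ell};\ j<\tau<j+\ell]\lesssim\ell^{1-d/(2\rho)}\big(L\,\bP(\tau>L)\big)^{1/\rho}\big(\ell\,\bP(\tau>L)\big)^{1-1/\rho}.
\]
Fix $\rho\in(2,13/6)$. The power of $\ell$ here is $2-(d+2)/(2\rho)<-1$, so the sum over $\ell$ converges. By Lemma~\ref{lem:pers}, the sum over $L=1,2,4,\dots$ is at most a constant times
\[
\sum_LL^{1/\rho}\min(1,KL^{-1/2+\delta})\lesssim K^{2/\rho+\delta}.
\]
This proves the claim.
\end{proof}

\begin{lemma}\label{lem:chistar}
For $d\ge7$ and $\alpha\ge\alpha_c/2$ we have $\chi^*\gtrsim\chi$.
\end{lemma}

\begin{proof}
For $n\ge\ell$, the variable $N_\ell(\gamma_n)$ is independent of the event that $\gamma_0,\dots,\gamma_{n-\ell}$ are occupied. For every $n$, its mean is at most $\ell+1$, by $(*)$. So mass transport gives
\[
\E[|\mathcal C_o|\,N_\ell(o)]\le(\ell+1)(\chi+\ell).
\]
Now take a two-sided spine $\gamma$, independent of the environment, and let $w=(z,0)$. The vertex $\gamma_{-\ell}$ can belong to $\mathcal T_w$ only if $\ell\ge c|z|$. Hence
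\[
\E[|\mathcal C_w|;\ \gamma\cap\mathcal T_w\ne\emptyset]\le\sum_{\ell\ge c|z|}p_\ell(\ell+1)(\chi+\ell)\le\chi/2
\]
for a sufficiently large fixed $z$. If $\gamma$ avoids $\mathcal T_w$, then blocking $\gamma$ does not change $\mathcal C_w$.

Since $Q-Q$ generates $\Z^d$, there is a fixed $n$ for which the following event has probability at least $c$: the trajectory of $w$ first meets $\gamma$ at $\gamma_n$, and a car arrives at each intermediate vertex. This event is independent of $\mathcal C_w$, $\mathcal T_w$ and the negative half of $\gamma$. When it occurs and $\gamma$ avoids $\mathcal T_w$, an additional car from any vertex of $\mathcal C_w$ joins the spine at $\gamma_n$. By stationarity along the spine, $\chi^*\ge c\chi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
By~\eqref{eq:deriv} and Lemma~\ref{lem:chiup}, $-(\Delta^2)'=2\Delta(1+\chi^*)$ is bounded above for $d\ge3$. For $d\ge11$ it is also bounded away from $0$ on $[\alpha_c/2,\alpha_c)$, by Lemmas~\ref{lem:chilow} and~\ref{lem:chistar}. Since $\Delta(\alpha_c)=0$, integration gives the stated bounds on $\Delta$. Proposition~\ref{prop:crit} transfers them to $\bP^*(\mathcal A_\alpha)$. Finally, for $d\ge11$ we have $\chi\asymp1/\Delta$, and $\frac{d}{d\alpha}\E X=1+\chi$.
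\end{proof}

\section{Generalisations}\label{sec:gen}

We close with some questions which our arguments do not settle.

\subsection{Dimensions three to ten}
Theorem~\ref{thm:tail} describes the subcritical window in terms of $\Delta$ for every $d\ge3$. We have identified the order of $\Delta$ as a function of $\alpha$ only for $d\ge11$. The main obstacle is in Lemma~\ref{lem:chilow}, where the network is observed at the random time $\tau_K$ and we pay for this with H\"older's inequality. We expect this loss to be an artefact of the proof.

\begin{conj}
For every $d\ge3$, the ratio $\Delta/\sqrt{\alpha_c-\alpha}$ has a positive finite limit as $\alpha\uparrow\alpha_c$.
\end{conj}

We have also not determined how quickly the density $\alpha-\bP(X\ge1)$ of unparked cars vanishes as $\alpha\downarrow\alpha_c$.

\subsection{Dimension two}
Heuristically, a critical flux of size $m$ lasts for about $m^{3/2}$ steps. This suggests that $\E D_k$ and $\E[D_kR_k]$ are of orders $k^{-1/3}$ and $k^{1/3}$, so that loops of length $k$ contribute about $k^{-d/2}$ to $c_*$. The sum over $k$ converges precisely when $d>2$, in agreement with the prediction of~\cite{Rajesh}. For $d=2$ we have $\eta=0$, and we expect logarithmic corrections to Theorem~\ref{thm:tail}.

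\subsection{Other trees}
The uniform random tree of~\cite{LP} is the uniform spanning tree of the complete graph. It is therefore natural to ask whether Theorem~\ref{thm:tail} holds for the uniform spanning forest of $\Z^d$ in high dimensions. The spine and its drift have clear analogues there. The switching lemma does not carry over, since it relies on the independence of the choices of parent.

\end{document}
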